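# Spin and charge modulations at zero quasiparticle weight in a Hubbard ladder with one hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one hole can modulate the ground state of an arbitrarily long, otherwise half-filled two-leg Hubbard ladder, and we obtain the profiles in closed form. The result holds in the Mott regime with $\alpha U/t$ fixed, where the ratio $\alpha$ of leg to rung hopping is small on a scale set by the length. The hole binds $n$ rung triplets, at thresholds that we find exactly. For $n\ge3$ this polaron moves two rungs at a time, and the open ends select one sublattice. The spin and charge densities (even $n$) or the bond charge (odd $n$) then alternate, with contrasts that do not decay with length. The quasiparticle weight of these states is zero.

---

A half-filled two-leg ladder is one of the simplest Mott insulators, and its density profiles can be imaged site by site in optical lattices. Using DMRG on ladders of up to 40 rungs, Zhu, Weng and Ho [1] found that a single hole produces strong spin and charge modulations. In their data the modulations disappear with spin polarization, with large $U/t$, and with strong rungs.

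The evidence for such modulations in the Mott regime has been numerical or variational, and their interpretation is disputed. Here we solve a limit of the same Hamiltonian and establish three results.

(i) *Modulations on arbitrarily long ladders.* Every sufficiently long open ladder has an open set of couplings for which the one-hole ground state is modulated. The profile is explicit.

(ii) *Zero quasiparticle weight.* These states have total spin $S\ge7/2$. They are orthogonal to every state obtained by removing one fermion from the undoped ground state.

(iii) *A selection rule.* Interference between the two legs forces the dressed hole to move in steps of two rungs. This happens for strong rungs, and it is switched on by large $U/t$ or by polarization. None of these three therefore removes modulations in general.

Modulations were first seen in the $t$-$J$ ladder and attributed to phase strings [2]. White, Scalapino and Kivelson [3] explained them as a standing wave of a spin-1/2 quasiparticle with nonzero weight; see Ref. [4] for a different view. Liu, Jiang and Devereaux [5] mapped the Hubbard phase diagram for $5\le U/t\le20$ and found modulations only above a critical $\alpha$. They also observed an $L^{-3}$ splitting on ladders of $L$ rungs, like the one derived below.

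High-spin polarons on ladders were discussed by Sushkov [6]. He and Weng [7] found the sequence $S=1/2,5/2,7/2,\dots$ numerically, and Theorem 1 proves it with exact thresholds. Our leading hopping operator appears in Kohno's work at $U=\infty$ [8]. Motion on one sublattice is familiar in a Néel background [9], but the singlet background here has no such order. To our knowledge the modulated states of Theorem 2 are new. They have period two, and they are distinct from the incommensurate spin-1/2 state at $\alpha=1$, about which we prove nothing.

## A. Modulations of a Nagaoka polaron

Take an open ladder with rungs $x=0,\dots,L-1$, legs $l=1,2$, and rung hopping $t=1$:

$$
H=-\alpha\sum_x\hat b_x-\sum_{x,\sigma}(c^\dagger_{x1\sigma}c_{x2\sigma}+{\rm h.c.})+U\sum_{x,l}n_{xl\uparrow}n_{xl\downarrow}.\tag{1}
$$

Here $\hat b_x=\sum_{l,\sigma}(c^\dagger_{xl\sigma}c_{x+1,l\sigma}+{\rm h.c.})$ is the bond charge. There are $2L-1$ fermions, and $S_z\ge1/2$ is fixed. We write $n_h(x)$, $s(x)$ and $b(x)$ for the ground-state expectations of the rung hole number, the rung spin $S^z_x$, and $\hat b_x$.

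An isolated rung has singlet-triplet gap $J=(\sqrt{U^2+16}-U)/2$. We hold $j=J/\alpha$ fixed, so that $\alpha U\to4/j$ as $\alpha\to0$.

For $n\ge0$ define $E_n=2\cos\kappa$, where $\kappa$ is the smallest positive root of

$$
\cos\frac{n\kappa}{2}=\frac{2}{\sqrt3}\sin\kappa .\tag{2}
$$

The first values are $E_0=1$, $E_1=5/4$, $E_2=4/\sqrt7$, $E_3=5/3$ and $E_4=\sqrt{(4+2\sqrt7)/3}$. For a given $n\ge1$ we abbreviate

$$
E=E_n,\qquad z=E-\sqrt{E^2-1},\qquad \mathcal N=\frac n2+\frac{E}{\sqrt{E^2-1}} .
$$

**Theorem 1.** *Fix $j>0$ and $S_z$. Suppose that $jn-E_n$ has a unique minimizer $n$ among the integers $n\ge S_z-1/2$. Then for large $L$ and $0<\alpha\le L^{-10}$, every ground state has total spin $n+1/2$. For $S_z=1/2$ the minimizer is*

- *$n=0$ if $j>2/\sqrt7-1/2$;*
- *$n=2$ if $E_3-E_2<j<2/\sqrt7-1/2$;*
- *a given $n\ge3$ if $E_{n+1}-E_n<j<E_n-E_{n-1}$.*

*All these intervals are nonempty.*

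Thus spin $3/2$ is skipped. The spins $5/2$, $7/2$ and $9/2$ set in at $\alpha U=15.63$, $25.84$ and $42.91$.

**Theorem 2.** *In Theorem 1 let $n\ge3$, and exclude finitely many values of $j$ for each $n$. There is a finite set $\Theta\subset\mathbb R/\mathbb Z$, depending on $n$ and $j$, with the following property. Let $L\to\infty$ with $L-n$ odd and*

$$
\alpha\le L^{-10},\qquad \ln(1/\alpha)=o(L),
$$

*keeping $\ln\alpha/\ln z$ (mod 1) a fixed distance from $\Theta$. Then the ground state is unique. With $\mathcal E(x)=(2/L)\sin^2(\pi x/L)$ and a sign $\eta=\pm1$ independent of $x$,*

$$
\begin{aligned}
s(x)&=S_z\,\mathcal E(x)\,[1+\eta(-1)^xA_s]+o(1/L),\\
b(x)&=E\,\mathcal E(x)\,[1+\eta(-1)^xA_b]+o(1/L),\\
n_h(x)&=\mathcal E(x)+o(1/L),\qquad \sum_x(-1)^xn_h(x)=\eta A_c\,\alpha+o(\alpha),
\end{aligned}\tag{3}
$$

*uniformly in $x$. For even $n$, $A_b=0$ and*

$$
A_s=\frac{2}{2n+1}\left[1-\frac{4-E^2}{3\mathcal NE\sqrt{E^2-1}}\right]>0,\qquad
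A_c=\frac{(4-E^2)\sqrt{E^2-1}}{4\mathcal NE^2}.\tag{4}
$$

*For odd $n$, $A_s=A_c=0$ and*

$$
A_b=\frac{4-E^2}{2\mathcal NE^2}.\tag{5}
$$

For $S=7/2$ the bond contrast is exactly $2/25$. For $S=9/2$ the spin contrast is $0.214$, and the charge has a weaker component $0.033\,\alpha$ at the same wave vector.

By Lieb's theorem [10], the half-filled repulsive Hubbard model on a connected bipartite lattice with equal sublattices has a unique ground state, which is a singlet. Removing one fermion from it gives spin $1/2$. This proves (ii).

## B. The origin of the modulations: motion in steps of two rungs

Constants in the estimates below may depend on $n$ and $j$, but not on $L$ or $\alpha$.

*I. Effective Hamiltonian.* Shift $H$ by a constant and a multiple of the particle number. An isolated rung then has energy $0$ in its lowest singlet $\mathsf S$ and $J$ in its triplet $\mathsf T$. It has energy $U/2+J\mp1$ with one or three fermions, and at least $U+J$ otherwise.

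Let $P$ project on the states in which one rung, the hole, holds a single bonding fermion and all other rungs are $\mathsf S$ or $\mathsf T$. Let $Q_a$ be the same with an antibonding fermion, and put $Q_U=1-P-Q_a$. Measuring energy from $U/2+J-1$,

$$
H=D+\alpha(V+jN_T),\qquad V=-\sum_x\hat b_x ,
$$

where $N_T$ counts triplets. We have $D=0$ on $P$, $D=2$ on $Q_a$, and $D\ge U-2$ on $Q_U$. Also $\|V+jN_T\|=O(L)$.

As in the squeezed-space description of chains [11], we delete the hole's rung. What remains is a *word* of $L-1$ letters $\mathsf S$ or $\mathsf T$. The hole has a position $y\in\{0,\dots,L-1\}$, and letter $r$ lies between positions $r-1$ and $r$. We call the spin of the unpaired fermion the hole's spin.

At $J=0$ the states in $P$ and $Q_a$ have no double occupancy. In Nagaoka's sign convention [12], a hop moves a spin into the empty site with negative amplitude. Passing a letter along one leg or the other therefore applies $X_1$ or $X_2$, where $X_l$ exchanges the hole's spin with spin $l$ of the letter. The two paths combine into

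$$
\Lambda_\pm=\tfrac12(X_1\pm X_2).
$$

Here $\Lambda_+$ applies if the hole keeps its orbital, and $\Lambda_-$ applies, up to sign, if it changes orbital.

The operator $\Lambda_+$ equals $1/2$ on $\mathsf S$. On $\mathsf T$ it has eigenvalue $1$ for total spin $3/2$ and $-1/2$ for total spin $1/2$. The operator $\Lambda_-$ flips the letter, $\mathsf S\leftrightarrow\mathsf T$:

$$
\begin{aligned}
\Lambda_-|{\uparrow}\,\mathsf S\rangle&=\tfrac12|{\uparrow}\,\mathsf T_0\rangle-\tfrac1{\sqrt2}|{\downarrow}\,\mathsf T_+\rangle,\qquad \Lambda_-|{\uparrow}\,\mathsf T_+\rangle=0,\\
\Lambda_-|{\downarrow}\,\mathsf S\rangle&=\tfrac1{\sqrt2}|{\uparrow}\,\mathsf T_-\rangle-\tfrac12|{\downarrow}\,\mathsf T_0\rangle .
\end{aligned}\tag{6}
$$

The rung states are analytic in $J$. Since $\mathsf S$ and $\mathsf T$ have opposite parity under leg exchange, a letter flips exactly when the orbital changes, for every $J$.

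Let $\Psi$ be a ground state with energy $\alpha\varepsilon$, so that $\varepsilon=O(L)$. The block of $H-\alpha\varepsilon$ on $Q_a+Q_U$ is at least $1$. Its Schur complement is therefore nonnegative and annihilates $P\Psi$. Expanding the inverse of that block shows that $P\Psi$ is a lowest eigenvector, with eigenvalue $\varepsilon$, of

$$
h=h_0+\alpha h_1+\alpha^2h_2+O(\alpha^3L^4),\tag{7}
$$

$$
\begin{aligned}
h_0&=jN_T-K,\qquad h_1=K'-\tfrac12PVQ_aVP,\\
h_2&=\tfrac14PVQ_a(V+jN_T-\varepsilon)Q_aVP-\tfrac j4PVQ_UVP+K''.
\end{aligned}
$$

Moreover $\|\Psi-P\Psi\|=O(\alpha L)$. Here $K$ is nearest-neighbor hopping with amplitude $\Lambda_+$, and the products are evaluated at $J=0$. The term $K'$ is the first Taylor coefficient of $PVP$ in $\alpha$. The term $K''$ collects the next coefficients of $PVP$ and $-\frac12PVQ_aVP$. We used $D^{-1}=\alpha j/4+O(\alpha^2)$ on the range of $Q_UVP$.

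These operators are spin-rotation invariant and have the following structure.

- $h_0$ conserves the word.
- $h_1$ acts next to the hole and has norm $O(1)$. It flips either no letter or two adjacent letters.
- $h_2$ has norm $O(L)$, and each term changes only letters within a window of three consecutive letters. Its terms are paths of at most three steps of the hole, or two hops on overlapping bonds.

*II. The polaron and its spin.* Call a word a *block* if its triplets are consecutive.

**Lemma 1.** *On a word with $n$ triplets, $K\le E_n$. For $n\ge1$ there is $\gamma_n>0$, independent of $L$, such that every eigenvalue is at most $E_n-\gamma_n$, except possibly for one multiplet of spin $n+1/2$ in each block.*

*Proof.* Replace the spin vector at each position by its norm. This bounds $K$ by the scalar chain $k$ with hopping $1/2$ across $\mathsf S$ and $1$ across $\mathsf T$. The case $n=0$ follows.

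For a block on letters $1,\dots,n$ of the infinite chain, set

$$
\phi(y)=\frac{\cos\kappa(y-n/2)}{\sqrt{\mathcal N}}\quad(0\le y\le n),\qquad \phi(-d)=\phi(n+d)=z^d\phi(0)\quad(d\ge0).\tag{8}
$$

The equation $k\phi=E\phi$ at $y=0$ reads $2\sin\kappa\tan(n\kappa/2)=\sqrt{E^2-1}$, which is Eq. (2). Summing the series gives $\|\phi\|=1$. Since $\phi>0$, $E$ is the top eigenvalue.

Equality in the norm bound requires a common spin vector, fixed by $\Lambda_+$ on every triplet. Such a vector is fully symmetric, so its spin is $n+1/2$. The essential spectrum of $K$ is $[-1,1]$, so this multiplet is isolated. A finite chain is a compression of the infinite one, and min-max gives the claim for blocks.

For a general word, $E-k$ is positive definite if all its Gaussian pivots $E-u_y$ are positive. Here $u_0=0$, and $u$ is updated by $f(u)=1/(E-u)$ across $\mathsf T$ and by $g=f/4$ across $\mathsf S$. Both maps increase on $u<E$, and $f(u)>u$ there. The map $g$ has fixed points $u_\pm=(E\pm\sqrt{E^2-1})/2$, with $g(u)<u$ between them.

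Equation (8) gives $f^i(u_-)=\phi(i-1)/\phi(i)$ for $1\le i\le n$, and in particular $f^n(u_-)=u_+$. By induction, $u\le f^i(u_-)\le u_+<E$ after $i$ triplets. Hence $k<E$.

If a singlet follows the $i$th triplet, with $0<i<n$, the final bound improves to $f^{n-i}gf^i(u_-)<u_+$. These finitely many strict inequalities, together with $f^i(u_-)<u_+$ for $i<n$, survive a small decrease of $E$. This gives a gap uniform in the word. ∎

*Proof of Theorem 1.* Put $\varepsilon_0=jn-E_n$. The lowest eigenvalue of $h_0$ tends to $\varepsilon_0$ as $L\to\infty$. By Lemma 1 and the bound $E_{n'}<2$ for all $n'$, states of any other total spin lie a fixed distance higher. Since $h=h_0+O(\alpha)$, the spin is $n+1/2$.

To find the minimizer, treat $n$ as real in Eq. (2). With $\vartheta=n\kappa/2=\arccos(2\sin\kappa/\sqrt3)$,

$$
\frac{dn}{dE}=\frac{\vartheta}{\kappa^2\sin\kappa}+\frac{2\cos\kappa}{(\kappa/\sin\kappa)\,\sin^2\!\kappa\,\sqrt{3-4\sin^2\kappa}} .
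$$

Both terms decrease with $\kappa$ when $\sin^2\kappa<1/2$. For $n\ge2$ we have $\sin^2\kappa\le3/7$, so $E_n$ is strictly concave there. The explicit values give $E_1<(E_0+E_2)/2$ and $E_3-E_2<(E_2-E_0)/2$. The stated intervals follow. ∎

*III. The selection rule.* From now on we assume the hypotheses of Theorem 2. By the Wigner–Eckart theorem it suffices to treat $S_z=n+1/2$. Every word then has at least $n$ triplets.

Let $|m\rangle$ be the lowest state of $h_0$ for the block on letters $m+1,\dots,m+n$. Here $0\le m\le M=L-1-n$, and $M$ is even. Write its energy as $\varepsilon_0+w_m$, and put $\rho_m=z^{\min(m,M-m)}$.

At an eigenvalue $(z'+1/z')/2$ of $k$, the wave function in a tail of $m$ singlets is proportional to $z'^{\,d}-z'^{\,2m+2-d}$. Eliminating the tail adds the potential

$$
\frac{z'}2\,\frac{1-z'^{\,2m}}{1-z'^{\,2m+2}}
$$

to the end site of the block. This potential decreases with the eigenvalue. The implicit function theorem for the remaining $(n+1)$-site problem then gives

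$$
w_m=c_0\,[z^{2m}+z^{2(M-m)}]+O(L\rho_m^4),\qquad w_m\ge c_1\rho_m^2,\tag{9}
$$

with $c_0,c_1>0$. The factor $L$ may be replaced by $1+\min(m,M-m)$, which gives the inequality far from the ends. Near an end it holds because cutting the chain strictly lowers its top eigenvalue.

The same formulas give $z'=z+O(\rho_m^2)$. Hence $|m\rangle$ differs from the translate of $\phi$ by $O(\rho_m)$ in norm. Products of its amplitudes at most two sites apart differ by $O(\rho_m^2)$.

By Lemma 1, $h_0-\varepsilon_0$ has a uniformly bounded inverse $R$ on the orthogonal complement of the $|m\rangle$. Set $R=0$ on their span. Since $z^L\ll\alpha$, we have $\varepsilon=\varepsilon_0+O(\alpha)$. A second Schur complement gives

$$
P\Psi=\sum_m\psi_m(1-\alpha Rh_1)|m\rangle+O(\alpha^2L^2),\tag{10}
$$

where $\psi$ is a normalized lowest eigenvector of the matrix

$$
w_m\delta_{m'm}+\langle m'|\alpha h_1+\alpha^2(h_2-h_1Rh_1)|m\rangle+O(\alpha^3L^4).\tag{11}
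$$

Two different blocks differ in two letters at distance at least $n\ge3$. So $h_1$ and $h_2$ contribute only to the diagonal of Eq. (11).

The term $h_1Rh_1$ makes at most two flips of adjacent pairs. If these change exactly two letters, the letters are at distance at most two. A shift of the block by one changes two letters at distance $n$, so it is excluded. A shift by three or more changes at least six letters, so it is excluded too. **Only shifts by two remain.**

We next compare the matrix elements with those of the infinite chain. The estimates on amplitudes give

$$
\langle m|h_1|m\rangle={\rm const}+O(L\rho_m^2),\qquad \langle m|h_2|m\rangle={\rm const}+O(L\rho_m),
$$

with constants independent of $m$. The second constant includes the exchange energy of the singlet background.

For the resolvent term, consider $Rh_1|m\rangle$ on the infinite chain.

- A pair flipped at distance $d$ from the block contributes a vector of norm $O(z^d)$. Beyond the triplets and the flipped pair, this vector solves the free equation with spectral parameter at least $E$. It therefore decays at least as fast as $z$ per site.
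- On the unflipped word the source is $O(z^d)$ at distance $d$ from the block. The solution is $O((1+d)z^d)$.

Restricted to the finite ladder, these vectors solve the finite-ladder equation up to $O(L\rho_m)$. Since $R$ is bounded, the matrix elements of $h_1Rh_1$ agree with those of the infinite chain to this accuracy. Let $\tau=-\langle m+2|h_1Rh_1|m\rangle$ denote the infinite-chain value.

*IV. The two-rung amplitude is nonzero.* Removing two triplets first is forbidden by spin. The intermediate word is therefore the block on letters $1,\dots,n+2$, and

$$
\tau=-\langle A'|(\lambda-K)^{-1}|A\rangle,\qquad \lambda=E_n+2j .\tag{12}
$$

Here $|A\rangle$ is the component of $h_1|0\rangle$ on that word, and $|A'\rangle$ is its mirror image. Neither depends on $j$. In $|A\rangle$ the hole is at $n$ or $n+2$. There are two down spins, shared among the hole and letters $n+1$ and $n+2$.

**Lemma 2.** *The amplitude $\tau$ has finitely many zeros on $j\ge E_{n+1}-E_n$.*

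*Proof.* By concavity, $\lambda>E_{n+2}=\|K\|$ on this closed half-line. So $\tau$ is analytic there and at infinity. It suffices to find one nonzero moment $\langle A'|K^p|A\rangle$.

Resolve each triplet into its two spins. A step across a triplet exchanges the hole's spin with one of them, and every path has positive weight.

Call a component of $|A\rangle$ *special* if the hole is at $n$ with spin down and the other down spin is on letter $n+1$. By Eq. (6), the special part is a nonzero multiple of $|{\downarrow}\,\mathsf T_0\mathsf T_+\rangle$. Define the special part of $|A'\rangle$ by reflection.

Consider a path from $A$ to $A'$ and a letter $r$ with $3\le r\le n$. Each down spin must be deposited on this letter in a leftward step and picked up in a later leftward step. The first crossing is leftward and picks up no down spin. So there are at least three leftward crossings, and at least five crossings in all.

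Now count the crossings of letters beyond $n$.

- A special start needs at least two.
- A start at $n$ with a down spin on letter $n+2$ needs at least four.
- In every other case both down spins must be picked up from letter $n+1$ in leftward steps, which needs at least three.

The mirror statements hold at the left end. Thus $p\ge5(n-2)+4$, with equality only between special components.

Equality is attained. Let the hole be at $y$ with spin down, and let the other down spin be on letter $y+1$. Step left and deposit the down spin. Step right twice, exchanging up spins. Step left and pick up the down spin of letter $y+1$. A fifth step to the left, exchanging the two down spins, reproduces the initial arrangement at $y-1$. Starting at $y=n$, make $n-2$ such cycles and then the first four steps. This ends in a special component of $A'$.

All contributions to the moment $p=5n-6$ therefore have the same sign, and there is at least one. ∎

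We exclude these zeros. Divide Eq. (11) by $\alpha^2|\tau|$ and shift it by a constant. If $\tau>0$, also multiply $\psi_m$ by $(-1)^{\lfloor m/2\rfloor}$. The matrix becomes $G+\Delta$, where

$$
(G\psi)_m=2\psi_m-\psi_{m+2}-\psi_{m-2}+\frac{w_m}{\alpha^2|\tau|}\psi_m,\qquad \pm\Delta\le C\alpha L^4(G+1).\tag{13}
$$

The bound on $\Delta$ uses Eq. (9) and $\alpha^2L\rho_m\le\alpha\rho_m^2+\alpha^3L^2$. The matrix $G$ does not couple even and odd $m$.

*V. The ends select a sublattice.* Define $m_*$ by $c_0z^{2m_*}=\alpha^2|\tau|$. Then $m_*=\ln\alpha/\ln z+{\rm const}=o(L)$. Put

$$
\zeta=(m-m_*)/2,\qquad \ell=M/2-m_*,\qquad q=z^4 .
$$

The potential in Eq. (13) is $W+O(L\alpha^2W^2)$, with $W=q^\zeta+q^{\ell-\zeta}$. On sublattice $\nu=0,1$, the variable $\zeta$ lies in $\theta_\nu+\mathbb Z$, where $\theta_\nu=(\nu-m_*)/2$. Because $M$ is even, each sublattice is symmetric under $\zeta\to\ell-\zeta$.

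For a single wall, define $\xi(\zeta)>0$ by the continued fraction

$$
\frac1{\xi(\zeta)}=q^\zeta+\frac1{1+\xi(\zeta-1)} .\tag{14}
$$

It converges because $\xi(\zeta)\le q^{-\zeta}$. The sequence $\xi(\zeta)-\zeta$ decreases by the summable steps $q^\zeta\xi(\zeta)[1+\xi(\zeta-1)]$. Let $a(\theta)$ be its limit as $\zeta\to\infty$ in $\theta+\mathbb Z$.

For complex $\theta$ near the real axis, both terms in Eq. (14) lie in one acute sector. Hence $|\xi(\zeta)|\le\min(|q^{-\zeta}|,1+|\xi(\zeta-1)|)$, and the convergence is locally uniform. So $a$ is analytic, with period one.

**Lemma 3.** *$a(1/4)>a(3/4)$.*

*Proof.* For $n\ge3$ we have $0.26<z\le1/3$. Equation (14) gives in turn $\xi(-5/4)\le1/243$, $\xi(-1/4)<0.251$ and $\xi(3/4)<1.225$. Thus $a(3/4)<0.475$.

On the other lattice, $\xi(-3/4)\le z^3$ gives $3/4\le\xi(1/4)<1$. The later decrements sum to at most $\sum_{i\ge1}(i+1)^2\,3^{-4i-1}<0.02$. Thus $a(1/4)>0.48$. ∎

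It follows that $a(\theta_0)-a(\theta_1)$ vanishes for only finitely many $m_*$ modulo one. The corresponding values of $\ln\alpha/\ln z$ form $\Theta$.

Fix a sublattice and write $a=a(\theta_\nu)$. The relation $v(\zeta+1)/v(\zeta)=1+1/\xi(\zeta)$ defines a solution of

$$
v(\zeta+1)+v(\zeta-1)=(2+q^\zeta)v(\zeta).
$$

Normalize $v$ so that $\chi(\zeta)=v(\zeta)-(\zeta+a)\mathbf 1_{\zeta\ge0}$ decays exponentially as $\zeta\to+\infty$. As $\zeta\to-\infty$ it is $O(e^{-c\zeta^2})$. With $k_\nu=\pi/(\ell+2a)$, take the trial vector

$$
F(\zeta)=\frac{\sin k_\nu(\zeta+a)}{k_\nu}\,\mathbf 1_{0\le\zeta\le\ell}+\chi(\zeta)+\chi(\ell-\zeta).
$$

Put $e_\nu=2-2\cos k_\nu$. For $\zeta\ge1$, the left wall contributes

$$
q^\zeta\left[\frac{\sin k_\nu(\zeta+a)}{k_\nu}-(\zeta+a)\right]-e_\nu\chi(\zeta)=O(L^{-2}\zeta^3q^\zeta)
$$

to $(G-e_\nu)F$. The contribution is $O(L^{-2})$ for $-1\le\zeta<1$, and it is $-e_\nu v(\zeta)$ further left. The right wall is the mirror image. Cross terms and the truncation at the ends are smaller than any power of $\alpha$. The correction to $W$ contributes $O(L\alpha^2)$.

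Since $\|F\|$ is of order $L^{3/2}$, the matrix $G$ has an eigenvalue

$$
\frac{\pi^2}{[\ell+2a(\theta_\nu)]^2}+O(L^{-7/2}).\tag{15}
$$

This is the lowest eigenvalue on its sublattice. Indeed, a unit vector of energy $O(L^{-2})$ has weight $O(L^{-2})$ outside $0<\zeta<\ell$, because the potential there exceeds a positive constant. Its values at the two bounding sites are thus $O(1/L)$. Subtracting their linear interpolation gives a Dirichlet vector with norm $1+o(1)$ and no larger kinetic energy. By min-max, the second eigenvalue is at least $(4\pi^2-o(1))/\ell^2$.

The lowest eigenvector is therefore $F/\|F\|+O(L^{-3/2})$. Away from $\Theta$, Eq. (15) separates the two sublattices by at least $cL^{-3}$.

By Eq. (13), any lowest eigenvector of $G+\Delta$ has $G$-energy within $O(\alpha L^4)$ of the minimum. It thus lies within $O(\sqrt{\alpha L^7})=O(L^{-3/2})$ of the ground state of $G$. This proves uniqueness. With $\eta=(-1)^\nu$ for the lower sublattice, it also gives

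$$
|\psi_m|^2=\mathcal E(m)\,[1+\eta(-1)^m]+o(1/L)\tag{16}
$$

uniformly in $m$.

*VI. The profiles.* Projected on $P$, the three observables conserve the word. Let $\omega(r)$ be the profile of one of them in the state (8). It decays exponentially, so Eqs. (10) and (16) give the expectation value

$$
\mathcal E(x)\Big[\sum_r\omega(r)+\eta(-1)^x\sum_r(-1)^r\omega(r)\Big]+o(1/L).
$$

Reflection about the center of the block makes the alternating sum vanish for rung observables when $n$ is odd, and for bond observables when $n$ is even. In the remaining cases we use

$$
\phi(0)^2=\frac{4-E^2}{3\mathcal N},\qquad z^{-1}+z=2E,\qquad z^{-1}-z=2\sqrt{E^2-1}.
$$

*Hole density.* The operator $\Gamma=(-1)^y$ anticommutes with $K$. Hence $\langle m|\Gamma|m\rangle=0$, and $\phi$ has weight $1/2$ on each sublattice. So $n_h$ is smooth at leading order.

*Spin, even $n$.* If $0\le y\le n$, the triplets occupy rungs $0,\dots,n$ except $y$, and their alternating sum is $1-(-1)^y$. Otherwise they occupy $n$ consecutive rungs, and the sum is zero. The hole's own spin contributes $\langle\Gamma\rangle/2=0$. Therefore

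$$
\sum_r(-1)^r\omega(r)=2\sum_{\substack{0<y<n\\ y\ {\rm odd}}}\phi(y)^2=1-\frac{4z^2\phi(0)^2}{1-z^4}.
$$

Dividing by $n+1/2$ gives $A_s$.

*Bond charge, odd $n$.* Here $\omega(r)=2k_{r,r+1}\phi(r)\phi(r+1)$, which sums to $E$. Inside the block, $\mathcal N\omega(r)=\cos\kappa+\cos\kappa(2r+1-n)$. Adding the tails,

$$
\sum_r(-1)^r\omega(r)=\frac1{\mathcal N}\Big[\cos\kappa+\frac{\cos n\kappa}{\cos\kappa}\Big]-\frac{\phi(0)^2}{E}=\frac{4-E^2}{2\mathcal NE}.
$$

Dividing by $E$ gives $A_b$.

*Charge at order $\alpha$.* The staggered hole number commutes with $P$, equals $\Gamma$ there, and has norm $O(L)$. By Eq. (10), its expectation is

$$
-2\alpha\sum_m|\psi_m|^2\langle m|\Gamma Rh_1|m\rangle+O(\alpha^2L^3).
$$

Blocks within $O(\ln L)$ of an end have total weight $o(1)$, so we may use the infinite chain. There $K\Gamma\phi=-E\,\Gamma\phi$, and hence $R\Gamma\phi=\Gamma\phi/2E$. The expectation becomes $-\eta\alpha\langle\phi|\Gamma h_1|\phi\rangle/E+o(\alpha)$.

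The real nearest-neighbor term $K'$ anticommutes with $\Gamma$ and drops out. By Eq. (6), the remaining word-conserving part of $h_1$ is a potential, equal to $-3/8$ for each singlet next to the hole. For odd $n$ its alternating sum vanishes by reflection. For even $n$,

$$
\langle\phi|\Gamma h_1|\phi\rangle=-\frac34\,\phi(0)^2\,\frac{1-z^2}{1+z^2}.
$$

This gives $A_c$ and completes the proof of Theorem 2. ∎

## C. Ways to switch the modulations on

*I. Spin polarization.* For $\alpha U<15.63$ and $S_z=1/2$, the word contains only singlets. Then $h_0$ is a uniform chain with level spacing of order $L^{-2}\gg\alpha$, and the profiles are smooth. At the same couplings, any fixed $S_z\ge7/2$ gives $n=S_z-1/2$. Under the conditions of Theorem 2, polarization therefore creates a modulation.

*II. Large $U/t$.* At $S_z=1/2$, Theorem 2 applies once $\alpha U>25.84$. The modulation alternates between bond type and spin type as $n$ increases. For large $n$, Eqs. (4) and (5) give $A_s\sim1/n$ and $A_b\sim\pi^2/n^3$. The disappearance of modulations reported in Ref. [1] concerns other couplings and does not conflict with this.

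*III. Ladder length.* For odd $L-n$, reflection preserves each sublattice of polaron positions, and the ends favor one of them. For even $L-n$, reflection exchanges the two sublattices, so a reflection eigenstate weights them equally. This even-odd effect is a signature of the two-rung motion.

*Concluding remarks.* A single hole can modulate a long Mott ladder even when its quasiparticle weight vanishes. The mechanism is the interference expressed by $\Lambda_\pm$, which conserves the singlet-triplet word at leading order and then changes it only in adjacent pairs.

The proof takes $\alpha\to0$ together with $L\to\infty$, and the sufficient condition $\alpha\le L^{-10}$ has not been optimized. A one-rung step needs $n$ pair flips and is formally of order $\alpha^{n+1}$, while the sublattice splitting is of order $\alpha^3/L^3$. This suggests that the modulation survives at least up to $L\sim\alpha^{-(n-2)/3}$, but we have not proved it. The limit $L\to\infty$ at fixed $\alpha$ remains open, as does a proof of the incommensurate modulation at $\alpha=1$.
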